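\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Nonparametric Identification of Demand\\ from Micro Data without Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study identification of the demand for $J$ differentiated products when the choices of $G$ groups of consumers are observed in each market. Prices are endogenous, and $K$ market-level shocks enter demand in an arbitrary invertible way. Existing results for micro data use an index restriction and instruments for all prices. We show that both can be replaced by the symmetry of price effects that utility maximization implies, even with separable income effects of unknown form. For almost every demand system, each market's demand is identified without any instrument if and only if $G\ge2$ and $K<G(J-1)$. The same threshold governs models with additive quality shocks. In those models, linear prices leave one number per market unidentified, and a single binary instrument can recover it. A verifiable rank condition gives a constructive version of the results. It covers random coefficients logit models whose taste distributions differ unobservably across markets.
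\end{abstract}

\section{Introduction}

Most questions about market power, mergers, or taxation turn on how demand responds to prices. These responses are hard to learn because prices reflect demand shocks that the researcher cannot see. The standard remedy is instruments, and with $J$ products many are needed. With market-level data, Berry and Haile (2014) obtain nonparametric identification from instruments for all $J$ prices and all $J$ quantities. Berry and Haile (2024) show that micro data, which record the choices of different consumers in the same market, make the instruments for quantities unnecessary. Their main theorem still calls for instruments that move all $J$ prices richly enough to satisfy a completeness condition. It also calls for $J$ continuous consumer characteristics, exactly $J$ demand shocks, an additive index tying the two together, and a common choice probability condition. Few applications come close when $J$ is large. How much of this is essential? Can micro data take the place of the price instruments too?

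We show that they generically can, and we find the exact threshold. The additional ingredient is a property that the standard empirical specifications already have: cross-price effects are symmetric, once each price is weighted by its marginal disutility.

The idea is simple. Suppose we observe the demand of $G$ consumer groups in markets that differ in a $K$-dimensional latent demand state. The data trace out a surface in the space of prices and group-level shares. True demand curves move along this surface holding the state fixed. A false demand curve lets the state drift with prices, and so has $K$ free functions at its disposal. But it must look like utility maximization for every group at once. Each group's $J$ demand functions must derive from one surplus function, which imposes $J-1$ restrictions per group. If $G(J-1)>K$, there should be no room for drift. This count is not a proof. A drift can be chosen so that many of the restrictions become redundant, and with one group the count gives the wrong answer. Most of our work goes into showing that with two or more groups it gives the right one.

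We obtain three sets of results. First, if $G\ge2$ and
\[
K<G(J-1),
\]
then for almost every demand system each market's entire demand function is identified on the support of the data (Theorem~\ref{t:main}). No instrument, index restriction, or independence assumption is used. With one shock per product and at least three products, two groups are enough. With more groups, the number of shocks can far exceed the number of products. If $G=1$ or $K\ge G(J-1)$, identification fails for almost every demand system (Theorem~\ref{t:converse}).

Second, the same threshold holds within the class used in applied work, where $J$ of the shocks are additive product qualities and the others shift the distribution of tastes. If groups differ in the curvature of their price terms, as in the original specification of Berry, Levinsohn, and Pakes (1995), there is again generically no need for an instrument. If price enters linearly, one number per market remains unknown, namely a common shift in all price coefficients. One scalar instrument that moves one price then identifies everything (Theorem~\ref{t:iv}).

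Third, for known price weights we give a rank condition that can be checked from the data (Theorem~\ref{t:rank}). Under it, elasticities solve a system of linear equations. We verify the condition for random coefficients logit models in which the distribution of the random coefficients varies unobservably across markets.

These gains have a price. Berry and Haile (2024) do not assume utility maximization, and they allow arbitrary income effects. Their conclusion also holds for every demand system in their class, whereas Theorem~\ref{t:main} excludes a null set. Like them, we need prices to vary given the demand state. Unlike them, we do not need the source of this variation to be observed or exogenous.

Several recent papers relax other parts of the Berry--Haile framework while retaining instruments for all prices. Borusyak, Chen, Hull, and Lei (2026) identify price counterfactuals from market-level data with endogenous characteristics, using $J$ price instruments and $J$ proxies for a $J$-dimensional index. Fuertes-Pina (2026) identifies average elasticities without an index, using a control function. Grigorian (2026) develops an estimator for a version of the micro data model. The supplement to Berry and Haile (2024) reduces the number of instruments or characteristics by strengthening the functional form. Chen (2025) shows that market-specific counterfactuals require outcomes at one price to determine outcomes at others, and observes that this fails for market shares when markets differ unobservably in price sensitivity. Here that property need hold only for the full profile of group shares, so such differences can be allowed. MacKay and Miller (2025) dispense with instruments by a different route, restricting the covariance of demand and cost shocks.

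We also build on older ideas. Symmetry in discrete choice is due to Daly and Zachary (1978) and McFadden (1981). Allen and Rehbeck (2019) use it for identification with exogenous regressors. It has long been known that cross-equation restrictions can replace exclusion restrictions in linear systems (Wegge, 1965; Kelly, 1975). Chiappori and Ekeland (1999) brought existence theorems for analytic differential systems to demand theory, and Chiappori, Ekeland, K\"ubler, and Polemarchakis (2004) recover preferences from an equilibrium manifold when endowments are observed. Counting Taylor coefficients to show that overdetermined equations generically lack solutions is a standard principle in geometry (see Gromov, 1986). Our notion of ``almost every'' follows Hunt, Sauer, and Yorke (1992).

Section~\ref{s:model} sets out the model and section~\ref{s:ex} relates it to familiar specifications. Section~\ref{s:id} contains the results. Sections~\ref{s:disc} and~\ref{s:lessons} discuss the assumptions and the implications for practice, and section~\ref{s:conc} concludes. An appendix treats the logit example.

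\section{Model and Features of Interest}\label{s:model}

\subsection{Setup}

There are $J\ge2$ inside goods. Consumers are divided by their observed characteristics into groups $g=1,\dots,G$. A group may be a demographic cell or a single value of a continuous characteristic. We condition throughout on the observed non-price characteristics of products and markets, which need not be exogenous. ``Smooth'' means $C^\infty$, and $D$ denotes a Jacobian matrix.

Market $t$ has a price vector $P_t\in\R^J$ and a smooth demand function $s_t=(s_{1t},\dots,s_{Gt})$, defined on an open convex price range $\mathcal P_t$ that contains $P_t$. The vector $s_{gt}(p)\in\R^J$ gives the choice probabilities, or mean quantities, of group $g$ at prices $p$ with everything else in the market held fixed. This is the conditional demand of Berry and Haile (2024). It determines all price elasticities and price counterfactuals in market $t$.

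A \emph{structure} is a joint distribution of $(P_t,\mathcal P_t,s_t)$. The researcher knows the distribution of $(P_t,S_t)$, where $S_t=s_t(P_t)\in\R^{GJ}$. Let $M$ denote its support.

\subsection{Core Assumptions}

The researcher maintains two assumptions.

\begin{assumption}[Symmetry]\label{a:sym}
Almost surely, for each $g$ there are a smooth function $\psi_g$ and smooth positive functions $w_{g1},\dots,w_{gJ}$ of one variable such that, on $\mathcal P_t$,
\begin{equation}\label{e:sym}
w_{gj}(p_j)\,s_{gjt}(p)=\frac{\partial\psi_g(p)}{\partial p_j},\qquad j=1,\dots,J.
\end{equation}
\end{assumption}

\begin{assumption}[Overlap]\label{a:over}
Almost surely, $(p,s_t(p))\in M$ for all $p\in\mathcal P_t$.
\end{assumption}

The potentials $\psi_g$ and the weights $w_{gj}$ may differ across markets. Unless we say otherwise, the weights are unknown. With unit weights, Assumption~\ref{a:sym} says that each $D_ps_{gt}$ is symmetric. Assumption~\ref{a:over} says that the outcome of changing prices within a market's price range is an outcome that could occur in the population.

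We say that \emph{demand is identified} if there is a function $\Delta$, determined by the distribution of $(P_t,S_t)$, with the following property. In every structure that generates this distribution and satisfies Assumptions~\ref{a:sym} and~\ref{a:over}, almost surely $s_t(p)=\Delta(p;P_t,S_t)$ for all $p\in\mathcal P_t$. The competing structures may have heterogeneity of any dimension, and prices may depend on it in any way.

\subsection{The Demand State}

Whether demand is identified depends on the structure that actually generates the data. By a \emph{demand system} we mean a smooth map $\sigma=(\sigma_1,\dots,\sigma_G)$ from an open set $\Omega\subset\R^J\times\R^K$, $K\ge1$, to $\R^{GJ}$, together with smooth price terms
\[
\phi_g(p)=(\phi_{g1}(p_1),\dots,\phi_{gJ}(p_J)),\qquad \phi_{gj}'>0,
\]
such that each $D\phi_g(p)\,\sigma_g(p,\theta)$ is locally a gradient in $p$.

\begin{assumption}[Demand State]\label{a:state}
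There are a demand system $\sigma$ and a latent $\Theta_t\in\R^K$ with $s_t=\sigma(\cdot,\Theta_t)$, such that:

(i) the interior $U$ of the support of $(P_t,\Theta_t)$ is bounded and has probability one, $\bar U\subset\Omega$, and $\mathcal P_t\times\{\Theta_t\}\subset U$;

(ii) the map $\Phi(p,\theta)=(p,\sigma(p,\theta))$ is injective on $\bar U$, and $D_\theta\sigma$ has rank $K$ there.
\end{assumption}

Assumption~\ref{a:state} implies Assumptions~\ref{a:sym} and~\ref{a:over}. Part (i) requires that prices vary in all directions given the demand state, as they do when firms have unobserved cost shocks. The set $U$ may be arbitrarily small. Part (ii) requires that the shares of all groups together reveal the state. When $K=J$ this is weaker than the usual invertibility of each group's demand (Berry, Gandhi, and Haile, 2013). Since $\bar U$ is compact, $\Phi$ embeds a neighborhood of $\bar U$, and $M=\Phi(\bar U)$. In particular, the data reveal $K$.

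We treat two classes of demand systems together.
\begin{itemize}
\item With \emph{quality shocks}, $\theta=(\xi,\eta)\in\R^J\times\R^L$, where $K=J+L$ and $L\ge0$, and each $D_\xi\sigma_g$ is symmetric.
\item With \emph{general shocks} there is no further restriction. To use the same notation we set $\eta=\theta$, $L=K$, and $\xi\equiv0\in\R^J$.
\end{itemize}

\section{Examples from the Literature}\label{s:ex}

Let a consumer $i$ in group $g$ have conditional indirect utilities
\begin{equation}\label{e:rum}
u_{ijt}=\varepsilon_{ijt}-\alpha_{it}\,\phi_{gj}(p_j),\qquad u_{i0t}=\varepsilon_{i0t},\qquad \alpha_{it}>0 .
\end{equation}
The joint distribution of $(\varepsilon_{it},\alpha_{it})$ may depend on $g$ and $\Theta_t$ in any way that makes ties null and demand smooth. Dividing utilities by $\alpha_{it}$ does not change choices. The envelope theorem then gives (\ref{e:sym}) with $w_{gj}=\phi'_{gj}$, where $-\psi_g$ is the expectation of $\max_j u_{ijt}/\alpha_{it}$ net of its value at a reference price.

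The case $\phi_g(p)=p$ includes the random coefficients models of Nevo (2001) and the discrete choice examples in Berry and Haile (2024). Berry, Levinsohn, and Pakes (1995) and Petrin (2002) use $\phi_{gj}(p_j)=-\log(y_g-p_j)$, where $y_g$ is income. Symmetry with unit weights also holds for the mean continuous demand of quasilinear or homothetic consumers.

Quality shocks arise when $\varepsilon_{ijt}=\xi_{jt}+e_{ijt}$ and the distribution of $(e_{it},\alpha_{it})$ depends on $g$ and $\eta_t$. Then $\sigma_g$ is the gradient in $\xi$ of expected maximum utility, so $D_\xi\sigma_g$ is symmetric. The conventional model has $L=0$. With $L>0$, markets may also differ in the dispersion of price sensitivity, in nesting parameters, or in the way demographics affect tastes. No index links one group to another.

\section{Identification}\label{s:id}

We first restate identification as a question about a system of differential equations and prove three lemmas about its solutions. Sections~\ref{s:main} and~\ref{s:conv} establish the threshold. Section~\ref{s:rank} gives the constructive version, and section~\ref{s:iv} adds one instrument.

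\subsection{Key Lemmas}

Call a smooth function on an open convex set of prices \emph{admissible} if it satisfies (\ref{e:sym}) for some potentials and weights and its graph lies in $M$. A \emph{drift} of $\sigma$ is a smooth map $\theta=c(p)$ on an open convex set, with graph in $\Omega$, such that $p\mapsto\sigma(p,c(p))$ satisfies (\ref{e:sym}) for some potentials and weights. When the weights are known, both definitions refer to those weights.

\begin{lemma}\label{l:lift}
Under Assumption~\ref{a:state}, every admissible function equals $\sigma(\cdot,c(\cdot))$ for a unique drift $c$ with graph in $\bar U$. If all such drifts are constant, demand is identified.
\end{lemma}

\begin{proof}
If $d$ is admissible, define $c$ by $(p,c(p))=\Phi^{-1}(p,d(p))$. It is smooth because $\Phi$ embeds a neighborhood of $\bar U$. If every such $c$ is constant, then all admissible functions through a point $(p_0,s_0)\in M$ are restrictions of the same $\sigma(\cdot,\theta)$. Let $\Delta(\cdot\,;p_0,s_0)$ be their common value. This depends only on $M$. In any structure that generates the data and satisfies Assumptions~\ref{a:sym} and~\ref{a:over}, $s_t$ is almost surely an admissible function through $(P_t,S_t)$.
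\end{proof}

With quality shocks, some nonconstant drifts can be unavoidable. Write $c(p)=(\xi(p),\eta(p))$. Call a drift a \emph{tilt} if $\eta$ is constant and, for every $g$, there are $b_g\in\R^J$ and $\lambda_g\in\R$ with
\[
\xi(p)=b_g+\lambda_g\phi_g(p).
\]
In (\ref{e:rum}), a tilt lowers every price coefficient in group $g$ by $\lambda_g$. With general shocks the only tilts are the constants.

To give meaning to ``almost every,'' let $\mathcal Q_{gn}$ be the linear span of the maps
\begin{equation}\label{e:pert}
(p,\theta)\mapsto(\nabla_yq)\big(\xi-\alpha\phi_g(p),\,\eta\big),
\end{equation}
where $\alpha>0$ and $q(y,\eta)$ is a real polynomial of degree at most $n+1$ on $\R^J\times\R^L$. This space is finite dimensional. Put $\mathcal Q_n=\mathcal Q_{1n}\times\dots\times\mathcal Q_{Gn}$. For $Q\in\mathcal Q_n$, the sum $\sigma+Q$ is a demand system in the same class as $\sigma$, with the same price terms. Section~\ref{s:generic} shows that a small $Q$ is a small change in the distribution of tastes.

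The number of restrictions that symmetry places on a drift depends on its derivative. For matrices $A\in\R^{J\times J}$ and $E\in\R^{L\times J}$ and a row vector $\omega\in\R^J$, let $\mathcal K(\omega)$ be the span of the vectors $\omega A^i$ and the rows of the matrices $EA^i$, $i\ge0$. Define
\[
k(A,E)=\max_\omega\,\dim\mathcal K(\omega)\in\{1,\dots,J\}.
\]
Let $N=\{x:EA^ix=0\text{ for all }i\ge0\}$, the unobservable subspace of linear systems theory. Let $\ell$ be its codimension, and let $m$ be the degree of the minimal polynomial of $A$ restricted to $N$, with $m=0$ if $N=\{0\}$. The rows of the $EA^i$ span the annihilator of $N$, and a suitably chosen $\omega$ adds $m$ further dimensions. Hence
\[
k=\ell+m .
\]
The function $k$ is lower semicontinuous, and $k=1$ exactly when $E=0$ and $A$ is a multiple of the identity. The pairs with given $(\ell,m)$ form a semialgebraic set. Such a set is a finite disjoint union of smooth submanifolds (Bochnak, Coste, and Roy, 1998, section 2.9). We call these submanifolds \emph{strata}.

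For a smooth map $c=(\xi,\eta)$, put
\[
A_g(p)=D\xi(p)\,D\phi_g(p)^{-1},\qquad E_g(p)=D\eta(p)\,D\phi_g(p)^{-1}.
\]
These are the derivatives of $c$ in the coordinates $\phi_g(p)$. The \emph{$n$-jet} of a function at a point is the list of its derivatives of order at most $n$. For a scalar function of $J$ variables this list has $h_n=\binom{n+J}{J}$ entries.

The next lemma says that along $c$, the perturbations supply $k$ free functions for each group.

\begin{lemma}\label{l:rank}
Let $c$ be smooth near $p_0$ and let $k=k(A_g(p_0),E_g(p_0))$. The linear map that sends $Q_g\in\mathcal Q_{gn}$ to the $n$-jet at $p_0$ of $p\mapsto Q_g(p,c(p))$ has rank at least $kh_n$.
\end{lemma}

\begin{proof}
Use the coordinates $x=\phi_g(p)-\phi_g(p_0)$, and write $(A,E)$ for $(A_g(p_0),E_g(p_0))$. For $r\le n$, let $T_r$ be the space of degree-$r$ terms of those jets in the range whose lower-order terms vanish. The rank is $\sum_{r\le n}\dim T_r$. It suffices to show that $\dim T_r\ge kd_r$, where $d_r$ is the dimension of the space of homogeneous polynomials of degree $r$ in $J$ variables.

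Take $\alpha>0$ that is not an eigenvalue of $A$, and row vectors $\nu$ and $\rho$. Let $y_0=\xi(p_0)-\alpha\phi_g(p_0)$ and
\[
q(y,\eta)=\big[\nu(y-y_0)+\rho(\eta-\eta(p_0))\big]^{r+1}/(r+1).
\]
Along $c$, the map (\ref{e:pert}) equals $\nu^\top(\omega x)^r+O(|x|^{r+1})$, where $\omega=\nu(A-\alpha I)+\rho E$. For given $\omega$ we may therefore take $\nu=(\omega-\rho E)(A-\alpha I)^{-1}$ with any $\rho$ and any such $\alpha$. The matrices $(A-\alpha I)^{-1}$ span all polynomials in $A$, since a linear functional that annihilates them annihilates every coefficient of their expansion at $\alpha=\infty$. So these vectors $\nu$ span $\mathcal K(\omega)$, and
\[
\nu^\top(\omega x)^r\in T_r\quad\text{for all }\omega\text{ and all }\nu\in\mathcal K(\omega).
\]

A linear functional on the $\R^J$-valued homogeneous polynomials of degree $r$ is determined by its values at the elements $\nu^\top(\omega x)^r$. These values have the form $\nu\pi(\omega)$, where $\pi$ is a column of $J$ homogeneous polynomials of degree $r$. If the functional annihilates $T_r$, then $\nu\pi(\omega)=0$ for all $\nu\in\mathcal K(\omega)$. On a nonempty open set of $\omega$, the space $\mathcal K(\omega)$ projects isomorphically onto a fixed set of $k$ coordinates. If the other $J-k$ components of $\pi$ are zero, these $k$ components vanish on that open set, and hence everywhere. So the annihilator of $T_r$ has dimension at most $(J-k)d_r$.
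\end{proof}

One of the $k$ free functions can be absorbed by the potential $\psi_g$, leaving $k-1$ restrictions. A drift can thus evade restrictions by keeping $k<J$. The next two lemmas show that it then has at most $k-1$ free functions of its own, however large $K$ is. We regard $(A,E)$ as a stacked $(J+L)\times J$ matrix.

\begin{lemma}\label{l:tangent}
Let $\Sigma$ be a stratum with $k<J$ and let $(A,E)\in\Sigma$. There is a row vector $\omega\ne0$ for which the space
\[
\mathcal U=\{u\in\R^{J+L}:u\omega\text{ is tangent to }\Sigma\text{ at }(A,E)\}
\]
has dimension at most $k-1$.
\end{lemma}

\begin{proof}
Since $\ell+m<J$, we have $1\le m<\dim N$. In a basis adapted to $\R^J=N\oplus\R^\ell$, write
\[
A=\begin{pmatrix}B&C\\0&\bar A\end{pmatrix},\qquad E=(0\ \ \bar E),\qquad \omega=(\omega_1\ \ \omega_2),
\]
and split $u$ into $u_1\in N$, $u_2\in\R^\ell$, and $u_3\in\R^L$. By the definition of $N$, no nonzero vector is annihilated by all the matrices $\bar E\bar A^i$. Choose $\omega$ so that $\omega_1,\omega_1B,\dots,\omega_1B^{m-1}$ are linearly independent. Then choose $e\in N$ with $\omega_1B^ie=0$ for $i<m-1$ and $\omega_1B^{m-1}e=1$.

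For $u\in\mathcal U$, take a smooth curve $(A(\tau),E(\tau))$ in $\Sigma$ through $(A,E)$ with velocity $u\omega$. The subspace $N(\tau)$ has constant dimension, so it is the graph of a smooth family of linear maps $X(\tau):N\to\R^\ell$ with $X(0)=0$. Let $B(\tau)$ represent the restriction of $A(\tau)$ to $N(\tau)$, so that
\[
A(\tau)\binom{I}{X(\tau)}=\binom{I}{X(\tau)}B(\tau),\qquad E(\tau)\binom{I}{X(\tau)}=0 .
\]
Differentiating at $\tau=0$ and writing $Y=\dot X(0)$ gives
\begin{equation}\label{e:lin}
\dot B=u_1\omega_1+CY,\qquad YB=\bar AY+u_2\omega_1,\qquad \bar EY+u_3\omega_1=0 .
\end{equation}
If $u_2$ and $u_3$ vanish, the last two equations give $\bar E\bar A^iY=\bar EYB^i=0$ for all $i$, so $Y=0$. Hence $Y$ is uniquely determined by $u$, and is linear in $u$. Let $\mathcal U_0$ be the kernel of the map $u\mapsto Ye\in\R^\ell$. It remains to show that $\dim\mathcal U_0\le m-1$.

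Let $u\in\mathcal U_0$. Applying the middle equation in (\ref{e:lin}) to $e,Be,\dots,B^{m-2}e$ in turn gives $YB^ie=0$ for all $i\le m-1$. Since $B^m$ is a combination of lower powers, $YB^me=0$ too. Applying the last two equations to $B^{m-1}e$ now gives $u_2=0$ and $u_3=0$. Therefore $Y=0$ and $\dot B=u_1\omega_1$.

The monic minimal polynomial of $B(\tau)$ has constant degree $m$, so its coefficients $a_l(\tau)$ are smooth. Differentiating $\sum_la_l(\tau)B(\tau)^l=0$ shows that the matrix
\[
Z(u_1)=\sum_{l=1}^m a_l(0)\sum_{i+j=l-1}B^iu_1\omega_1B^j
\]
is a polynomial in $B$. Such polynomials form a space of dimension $m$. The linear map $u_1\mapsto Z(u_1)$ is injective, because $Z(u_1)e=u_1$. Its range omits the identity, because every $Z(u_1)$ vanishes on $\{x\in N:\omega_1B^jx=0\text{ for }j<m\}$, which is nonzero as $m<\dim N$. So $\dim\mathcal U_0\le m-1$.
\end{proof}

\begin{lemma}\label{l:jets}
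Let $\Sigma$ be a stratum with $k<J$. Consider all smooth maps $c$ from open subsets of $\R^J$ to $\R^{J+L}$ whose derivative lies in $\Sigma$ at every point. For $n\ge1$, their $n$-jets are covered by countably many smooth images of open Euclidean sets of dimension at most
\[
(k-1)h_n+(J+L)\binom{n+J-1}{J-1}.
\]
\end{lemma}

\begin{proof}
Fix a point of $\Sigma$ and take $\omega$ from Lemma~\ref{l:tangent}. Change the coordinates $x$ linearly so that $\omega=(1,0,\dots,0)$. Near the point, $\Sigma$ is the zero set of a submersion. The derivative of this submersion with respect to the first column has kernel $\mathcal U$, so it has rank at least $J+L-(k-1)$. By the implicit function theorem we can split $c=(c^a,c^b)$, where $c^a$ has $k-1$ components, so that
\[
\partial_1c^b=H(\partial_1c^a,\partial_2c,\dots,\partial_Jc)
\]
whenever $Dc$ lies in $\Sigma$ near the point. Here $H$ is smooth and does not depend on $c$.

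Differentiate this equation repeatedly. Each derivative of $c^b$ of order at most $n$ that involves $x_1$ is then a smooth function of the $n$-jet of $c^a$ and of entries of the $n$-jet of $c^b$ that involve $x_1$ fewer times. By induction, the $n$-jet of $c$ is a smooth function of the $n$-jet of $c^a$ and the derivatives of $c^b$ in $x_2,\dots,x_J$ alone. The number of these is within the stated bound. Countably many such neighborhoods cover $\Sigma$.
\end{proof}

\subsection{Identification without Instruments}\label{s:main}

\begin{theorem}\label{t:main}
Suppose $G\ge2$ and $K<G(J-1)$. There is an $n_0$, depending only on $(J,K,G)$, such that for every demand system $\sigma$ in either class, every $n\ge n_0$, and Lebesgue almost every $Q\in\mathcal Q_n$, every drift of $\sigma+Q$ is a tilt.

For such $Q$, consider any structure that satisfies Assumption~\ref{a:state} with demand system $\sigma^*=\sigma+Q$.

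(i) With general shocks, demand is identified.

(ii) With quality shocks, demand is identified if there are two groups $g$ and $g'$ such that $D\phi_g$ is not a constant multiple of $D\phi_{g'}$ on any nonempty open set.

(iii) With quality shocks and $\phi_g(p)=p$ for all $g$, demand in each market is identified up to one number. Writing $\Theta_t=(\Xi_t,\eta_t)$, every admissible function through $(P_t,S_t)$ has the form
\begin{equation}\label{e:tilt}
p\mapsto\sigma^*\big(p,\ \Xi_t+\lambda(p-P_t),\ \eta_t\big),\qquad\lambda\in\R .
\end{equation}
\end{theorem}

\begin{proof}
Let $c$ be a drift of $\sigma+Q$ that is not a tilt, and let $k_g(p)=k(A_g(p),E_g(p))$. Suppose every $k_g$ were identically one. Then $\eta$ would be constant, and the derivative of $\xi$ in the coordinates $x=\phi_g(p)$ would be $\lambda_g(x)I$. Locally $\xi_1$ would depend only on $x_1$ and $\xi_2$ only on $x_2$, so $\lambda_g$ would be constant and $c$ would be a tilt. Hence some $k_g$ is at least two at some point, and so on an open set.

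The strata are finite in number and locally closed. There is therefore a smaller nonempty open set on which each $(A_g,E_g)$ stays in one stratum $\Sigma_g$. Fix $p_0$ in this set. It suffices to show, for each list $(\Sigma_1,\dots,\Sigma_G)$ with $\max_gk_g\ge2$, that the set of $Q$ for which this can happen is null.

Because $c$ is a drift,
\[
Q_{gj}(p,c(p))=\frac{\partial\psi_g(p)/\partial p_j}{w_{gj}(p_j)}-\sigma_{gj}(p,c(p))\qquad\text{for all }g,j .
\]
Let $a$ collect $p_0$, the $n$-jets of $c$ and of the weights, and the $(n+1)$-jets of the potentials. Taking $n$-jets at $p_0$ gives a linear system
\begin{equation}\label{e:system}
\mathcal L(a)\,Q=b(a),
\end{equation}
where $\mathcal L$ and $b$ are smooth. By Lemma~\ref{l:rank}, $\mathcal L(a)$ has rank at least $R=h_n\sum_gk_g$.

We now count the parameters in $a$. Let $k_*=\min_gk_g$. If $k_*=J$, put $f=K$; the $n$-jet of $c$ has $fh_n$ entries. If $k_*<J$, put $f=k_*-1$ and apply Lemma~\ref{l:jets} in the coordinates $\phi_g(p)$ of a group attaining the minimum. (With general shocks, discard the $\xi$ components of the resulting jets.) In both cases the jet of $c$ lies in one of countably many smooth families of dimension at most $fh_n+O(n^{J-1})$. The potentials add $Gh_{n+1}=Gh_n+O(n^{J-1})$ parameters. The weights and $p_0$ add $GJ(n+1)+J$, which is $O(n^{J-1})$ because $J\ge2$. So $a$ lies in one of countably many smooth families, not depending on $Q$, whose dimensions $d$ satisfy
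\[
R-d\ \ge\ \Big[\sum_g(k_g-1)-f\Big]h_n-O(n^{J-1}).
\]
The implied constant depends only on $(J,K,G)$.

The term in brackets is at least one. If $k_*=J$, it equals $G(J-1)-K$. If $k_*<J$, it is the sum of $k_g-1$ over all groups except one that attains the minimum. That sum includes a group attaining the maximum, since $G\ge2$. As $h_n\sim n^J/J!$, we have $R>d$ for all $n$ beyond some $n_0$.

In each family, consider the open set on which a given $R\times R$ minor of $\mathcal L(a)$ is nonzero. There (\ref{e:system}) expresses $R$ coordinates of $Q$ as a smooth function of the $d$ parameters and the remaining coordinates of $Q$. So $Q$ lies in the smooth image of a set of dimension $d+\dim\mathcal Q_n-R<\dim\mathcal Q_n$, which is null. The union over minors and families is countable. This proves the first claim.

Parts (i)--(iii) follow from Lemma~\ref{l:lift}. In (ii), a tilt satisfies $\lambda_gD\phi_g=\lambda_{g'}D\phi_{g'}$ on an open set, so it is constant.
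\end{proof}

The exceptional set of $Q$ does not depend on the distribution of prices and shocks. The theorem therefore applies under any model of supply that satisfies Assumption~\ref{a:state}(i). The condition in (ii) holds for $\phi_{gj}=-\log(y_g-p_j)$ whenever two groups have different incomes. The researcher need not know this functional form.

The number $\lambda$ in (iii) cannot be removed. Replacing $\Xi_t$ by $\Xi_t-\lambda P_t$ and $\sigma^*(p,\xi,\eta)$ by $\sigma^*(p,\xi+\lambda p,\eta)$ leaves the data unchanged and preserves all the assumptions.

\subsection{The Threshold Is Sharp}\label{s:conv}

\begin{theorem}\label{t:converse}
Suppose $G=1$ or $K\ge G(J-1)$. Let $\sigma$ be a demand system in either class, with $\sigma$ and the $\phi_g$ real analytic. For every $n\ge1$ and almost every $Q\in\mathcal Q_n$, demand is not identified in any structure that satisfies Assumption~\ref{a:state} with demand system $\sigma+Q$. This is so even if the weights are known, and the failure is not confined to tilts.
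\end{theorem}

\begin{proof}
Put $\tau_g=D\phi_g\,(\sigma_g+Q_g)$. Near any $(p^0,\theta^0)\in U$ we can write $\tau_g=\nabla_p\Psi_g$, where $\Psi_g$ is analytic and $\Psi_g(p^0,\cdot)=0$. At a given price, the derivatives of tilts lie in a space of dimension at most one, and of dimension zero with general shocks. We will construct, at a suitable $(p^0,\theta^0)$, a smooth family of drifts $c(\cdot,\vartheta)$ with weights $\phi_{gj}'$ such that $c(p^0,\vartheta)=\vartheta$ and $D_pc(p^0,\theta^0)$ lies outside this space.

Such a family proves the theorem. The map $(p,\vartheta)\mapsto(p,c(p,\vartheta))$ takes a small product of balls $O\times O'$ around $(p^0,\theta^0)$ diffeomorphically onto an open subset of $U$. That subset has positive probability. Give each market in it the price range $O$ and the demand function $(\sigma+Q)(\cdot,c(\cdot,\vartheta))$, where $c(P_t,\vartheta)=\Theta_t$. Leave the other markets unchanged. The new structure satisfies Assumptions~\ref{a:sym} and~\ref{a:over} and generates the same data. If the balls are small, $D_pc$ is nowhere the derivative of a tilt. By Assumption~\ref{a:state}(ii), the reassigned markets then have different price derivatives at their observed prices.

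\emph{One group.} Drop the subscript $g$, take any point of $U$, and let $\Gamma$ be a symmetric $K\times K$ matrix. Define $c$ locally by
\[
c=\vartheta+\Gamma\,\nabla_\theta\Psi(p,c).
\]
The implicit function theorem applies because $\Psi(p^0,\cdot)=0$. With $z(p)=\nabla_\theta\Psi(p,c(p,\vartheta))$ we have $D_pc=\Gamma Dz$, and so
\[
\tau(p,c)=\nabla_p\big[\Psi(p,c(p,\vartheta))-\tfrac12z(p)^\top\Gamma z(p)\big].
\]
Thus $c(\cdot,\vartheta)$ is a drift. Its derivative at $p^0$ is $\Gamma(D_\theta\tau)^\top$. Since $D_\theta\tau$ has rank $K$, these derivatives fill a space of dimension $K(K+1)/2$. This is at least one, and at least three with quality shocks, so a suitable $\Gamma$ exists.

\emph{Two or more groups, with $K\ge G(J-1)$.} Let $\tau_-$ collect the $G(J-1)$ functions $\tau_{gj}$ with $j\ge2$. We claim that at any given point, $D_\theta\tau_-$ has full row rank for almost every $Q$. Its minors are polynomials in $Q$, so one example suffices. Quadratic choices of $q$ in (\ref{e:pert}) let us prescribe each $D_\theta(\sigma_g+Q_g)$ at the point, subject only to symmetry of the $\xi$ block in the case of quality shocks. This settles the general case. With quality shocks, let the $\xi$ block be $I$ for group 1 and have a nonzero $(2,1)$ entry for group 2. Then $D_\xi\tau_-$ has rank $J$, and the $L\ge G(J-1)-J$ unrestricted columns can complete the rank. Hence, for almost every $Q$, full row rank holds on a countable dense subset of $\Omega$, and so at some $(p^0,\theta^0)\in U$.

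Split $\theta=(\theta^a,\theta^b)$ so that $D_{\theta^a}\tau_-$ is square and nonsingular there. Solve $\tau_-(p,\theta^a,\theta^b)=\pi$ locally for $\theta^a=H(p,\pi,\theta^b)$, with $H$ analytic. For functions $\psi_1,\dots,\psi_G$ of $(p,\vartheta)$, let $\nabla_-\psi$ collect the derivatives $\partial\psi_g/\partial p_j$ with $j\ge2$. Given $\epsilon\in\R^G$, consider the problem
\begin{gather*}
\frac{\partial\psi_g}{\partial p_1}=\tau_{g1}\big(p,H(p,\nabla_-\psi,\vartheta^b),\vartheta^b\big),\\
\psi_g=\Psi_g(p,\vartheta)+\tfrac12\epsilon_g(p_2-p_2^0)^2\quad\text{on }\{p_1=p_1^0\}.
\end{gather*}
This is an analytic first-order system, solved for the derivatives in $p_1$, with analytic initial data. By the Cauchy--Kovalevskaya theorem it has an analytic solution near $(p^0,\theta^0)$.

Put $c=(H(p,\nabla_-\psi,\vartheta^b),\vartheta^b)$. Then $\tau_g(p,c)=\nabla_p\psi_g$, so $c(\cdot,\vartheta)$ is a drift, and $c(p^0,\vartheta)=\vartheta$. At $p^0$, the derivative of $\tau_{g2}(p,c(p,\vartheta))$ in $p_2$ exceeds that of $\tau_{g2}(p,\vartheta)$ by $\epsilon_g$. Tilts can produce at most a line of such vectors $\epsilon$. Since $G\ge2$, we can choose $\epsilon$ off that line.
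\end{proof}

Together the two theorems give a dichotomy. Start from any analytic demand system with general shocks, and take $n$ large. For almost every perturbation that satisfies Assumption~\ref{a:state}, demand is identified without instruments if and only if $G\ge2$ and $K<G(J-1)$. With quality shocks the same statement holds for identification up to tilts.

\subsection{A Verifiable Rank Condition}\label{s:rank}

Theorem~\ref{t:main} does not say whether a particular system is identified. We now give a sufficient condition that does. Suppose prices enter linearly and the weights are known to equal one. Define
\[
\mathcal V(p,\theta)=\{v\in\R^{K\times J}:\ D_\theta\sigma_g(p,\theta)\,v\text{ is symmetric for every }g\}.
\]
With quality shocks, $\mathcal V$ always contains the stacked matrix $(I;0)$.

\begin{theorem}\label{t:rank}
Let Assumption~\ref{a:state} hold with known unit weights. If $\mathcal V=\{0\}$ on $\bar U$, demand is identified. With quality shocks, if $\dim\mathcal V=1$ on $\bar U$, every drift with graph in $\bar U$ is a tilt. Both conditions are properties of $M$.
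\end{theorem}

\begin{proof}
For a drift $c$, the matrices $D_p\sigma_g+D_\theta\sigma_g\,Dc$ and $D_p\sigma_g$ are both symmetric. So $Dc(p)\in\mathcal V(p,c(p))$. In the first case $c$ is constant, and Lemma~\ref{l:lift} applies. In the second, $Dc=\lambda(p)(I;0)$, and $\lambda$ is constant as in the proof of Theorem~\ref{t:main}. Finally, $\dim\mathcal V$ depends on $D_\theta\sigma$ only through its column space. On $U$ this is the space of directions tangent to $M$ along which prices are fixed, and it extends to $\bar U$ by continuity.
\end{proof}

The argument is constructive. Locally, choose $K$ of the $GJ$ shares, say $r$, so that the data satisfy an exact relation $S_t=F(P_t,r_t)$. The price derivatives of group $g$'s demand are
\[
D_pF_g+D_rF_g\,v ,
\]
where $v$ is the unknown causal response of $r$ to prices. Requiring these $G$ matrices to be symmetric gives linear equations in $v$. Under the first rank condition they have exactly one solution, and under the second they have a line of solutions.

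Counting equations shows that $\mathcal V=\{0\}$ requires $K\le G(J-1)/2$. Theorem~\ref{t:main} reaches about twice as far because it uses derivatives of higher order.

When $K=J$, three groups typically satisfy the rank condition. Let $D_\theta\sigma_1=I$, let $D_\theta\sigma_2$ be diagonal with distinct entries, and let $B=D_\theta\sigma_3$ have no zero entries. The first two groups force $v$ to be diagonal, and the third requires $B_{jl}v_{ll}=B_{lj}v_{jj}$. If $B$ is symmetric, $v$ is a multiple of $I$. If instead $J\ge3$ and $B_{12}B_{23}B_{31}\ne B_{21}B_{32}B_{13}$, then $v=0$. Each rank condition says that some minor is nonzero, so it holds for almost all triples of Jacobians in the corresponding class.

In the leading parametric model no genericity is needed. Let a consumer with characteristics $z$ have utilities
\begin{equation}\label{e:logit}
u_{ijt}=\gamma_j(z)+\xi_{jt}+x_j\beta_{it}-\alpha_{it}p_j+e_{ijt},\qquad u_{i0t}=e_{i0t},
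\end{equation}
with independent type 1 extreme value errors. Let $(\beta_{it},\alpha_{it})$ have a density that depends on the market's $\eta_t$ but not on $z$. Suppose that this density is differentiable in $\eta$ as a map into $L^1$, and that demand is smooth. Each value of $z$ defines a group.

\begin{proposition}\label{p:logit}
In model (\ref{e:logit}), suppose that $(\beta_{it},\alpha_{it})$ has fewer than $J$ components, that the range of $\gamma$ contains an open subset of $\R^J$, and that Assumption~\ref{a:state} holds for some finite set of groups. Then there is a finite set of groups for which $\dim\mathcal V=1$ throughout $\bar U$.
\end{proposition}

The proof is in the appendix. Here invertibility requires $\eta$ to change the distribution of $x\beta-\alpha p$ by more than a translation. An example is a lognormal price coefficient whose two parameters vary across markets, the kind of heterogeneity discussed by Chen (2025).

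\subsection{Identification with One Instrument}\label{s:iv}

It remains to determine $\lambda$ in (\ref{e:tilt}). Suppose we also observe a scalar $W_t$ with finite variance. It may be binary. Call a structure a \emph{linear quality structure} if it satisfies Assumption~\ref{a:state} with quality shocks and $\phi_g(p)=p$, each slice $\{(p,\xi):(p,\xi,\eta)\in U\}$ is connected, and
\begin{equation}\label{e:excl}
\Cov(W_t,\Xi_{1t}\mid\eta_t)=0\quad\text{a.s.}
\end{equation}
Condition (\ref{e:excl}) holds, for example, if $W_t$ is independent of the demand state.

\begin{theorem}\label{t:iv}
Consider a linear quality structure in which every drift with unit weights and graph in $\bar U$ is a tilt. Suppose $\Cov(W_t,P_{1t}\mid\eta_t)\ne0$ almost surely. Then any linear quality structure that generates the same distribution of $(P_t,S_t,W_t)$ almost surely assigns the same demand function to each market.
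\end{theorem}

\begin{proof}
Mark the objects of the second structure with tildes. The map $T=\Phi^{-1}\circ\tilde\Phi$ is a homeomorphism between the two supports. By invariance of domain, $\tilde K=K$ and $T$ maps $\tilde U$ onto $U$. There it is a diffeomorphism. Write $T(p,\tilde\xi,\tilde\eta)=(p,\xi,\eta)$.

At any point $(p_0,\tilde\xi,\tilde\eta)\in\tilde U$ and for any $\lambda$, the function $p\mapsto\tilde\sigma(p,\tilde\xi+\lambda(p-p_0),\tilde\eta)$ has symmetric Jacobians and is admissible near $p_0$. By Lemma~\ref{l:lift} it corresponds under $T$ to a tilt. Taking $\lambda=0$ and $\lambda=1$ shows that
\[
D_p\eta=0,\qquad D_{\tilde\xi}\eta=0,\qquad D_p\xi=aI,\qquad D_{\tilde\xi}\xi=bI
\]
for scalar functions $a$ and $b$. Given $\tilde\eta$, each $\xi_j$ thus depends locally only on $(p_j,\tilde\xi_j)$. Since $J\ge2$, the functions $a$ and $b$ are locally constant in $(p,\tilde\xi)$. The slices are connected, so $\eta$ is a function of $\tilde\eta$ alone and
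\[
\xi=a(\tilde\eta)\,p+b(\tilde\eta)\,\tilde\xi+e(\tilde\eta).
\]
The Jacobian of $T^{-1}$ has the same block triangular form, so $\tilde\eta$ is likewise a function of $\eta$ alone.

Both demand states are functions of $(P_t,S_t)$, so we may regard them as defined on one probability space. Conditioning on $\eta_t$ is then the same as conditioning on $\tilde\eta_t$. Applying (\ref{e:excl}) to both structures gives
\[
0=\Cov(W_t,\Xi_{1t}\mid\eta_t)=a(\tilde\eta_t)\,\Cov(W_t,P_{1t}\mid\eta_t).
\]
Hence $a(\tilde\eta_t)=0$ almost surely. Holding $\tilde\Theta_t$ fixed as prices change therefore holds $\Theta_t$ fixed.
\end{proof}

The hypothesis on drifts is supplied by Theorem~\ref{t:main} or Theorem~\ref{t:rank}. The proof shows that $\eta_t$ is identified up to relabeling before the instrument is used, so the relevance condition can be checked. When $L=0$, one covariance restriction does the work of $J$ complete instruments.

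\section{Discussion}\label{s:disc}

\subsection{What Takes the Place of the Instruments?}

There must still be variation in prices that leaves demand unchanged. That is the content of overlap. Without it, one could draw any symmetric demand curve through each observed point. An instrument serves to label this variation, telling us which differences between markets come from supply. In our argument the labeling is done by consumers. Demand-side variation generically disturbs the symmetry of some group's apparent price responses, and supply-side variation does not.

The demand state must also have lower dimension than the data. If every group had its own unrestricted shock for every product, we would have $K=GJ$, and Theorem~\ref{t:converse} would apply. Identification needs $K$ to fall short of $GJ$ by more than $G$.

\subsection{Is ``Almost Every'' Economically Meaningful?}\label{s:generic}

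Small perturbations $Q$ can be generated within the random utility model (\ref{e:rum}). The map (\ref{e:pert}) is a polynomial of degree at most $n$ in $\alpha$, so all of $\mathcal Q_n$ can be generated using any $n+1$ distinct values of $\alpha$. Suppose that each group contains a positive mass of consumers with each of these price coefficients. Let their utilities, relative to the outside good, be $y_j+e_j$, where $y=\xi-\alpha\phi_g(p)$ and $e$ has a positive density that is continuous in $(e,\eta)$.

Multiply $q$ by a smooth cutoff equal to one near the relevant compact set, and put
\[
\mathcal D=\partial_1\cdots\partial_J(\partial_1+\dots+\partial_J).
\]
Applying $\mathcal D$ to $\max(0,y_1,\dots,y_J)$ gives $(-1)^{J+1}$ times the Dirac mass at zero. So adding $(-1)^{J+1}(\mathcal Dq)(-e,\eta)$ to the density of $e$ adds $q$ to these consumers' expected maximum utility, and adds $\nabla_yq$ to their choice probabilities. The added function has compact support and integrates to zero. For small $q$ the result is again a density.

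Any model of the form (\ref{e:rum}) acquires such consumers if we mix in an arbitrarily small share of logit consumers. Assumption~\ref{a:state}(ii) survives small perturbations. Hence, when the threshold condition holds, every random utility model satisfying Assumption~\ref{a:state} is arbitrarily close to random utility models for which the conclusions of Theorem~\ref{t:main} hold.

Exceptions do exist. Suppose the weights are unknown and all consumers have the same price term and price coefficient. Then a quality $\xi_j$ that drifts slowly with its own price cannot be told apart from a different price term. The rank condition and Proposition~\ref{p:logit} are useful because they apply to specific models.

\subsection{What about Other Income Effects?}

Assumption~\ref{a:sym} allows any price term that is separable as in (\ref{e:rum}), but not arbitrary income effects. Under the first rank condition of Theorem~\ref{t:rank}, small violations cause small errors.

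To see this, consider the affine space of stacked matrices $D_pF+D_rF\,v$ from section~\ref{s:rank}. By overlap it contains the true Jacobian, whether or not symmetry holds. The rank condition says that taking antisymmetric parts, group by group, is injective on this space. Let $\kappa>0$ be the smallest singular value of this map in the Frobenius norm. Choose the element of the space whose antisymmetric part is smallest. If the true antisymmetric part has norm at most $\delta$, this least squares solution is within $\delta/\kappa$ of the true Jacobian. The constant $\kappa$ is determined by the data.

\section{Lessons for Applied Work}\label{s:lessons}

\subsection{Where Instruments Are Needed}

Applied studies usually rely on far fewer than $J$ cost shifters, and on a handful of demographic variables. Existing nonparametric results leave open the concern that such studies are identified only by their distributional assumptions. Our results give a more favorable reading. With micro data from many markets and linear prices, symmetry generically determines all of the $GJ^2$ price derivatives in a market up to one number. A researcher's effort is then better spent on one credible instrument than on many doubtful ones.

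Additional consumer groups also have a definite value. Each raises the number of market-level shocks that can be accommodated by $J-1$. This capacity can be used to relax the usual assumption that the distribution of tastes is the same everywhere.

\subsection{The Limits of These Results}

We have assumed that group shares are known exactly in a population of markets. We provide no estimator or rate of convergence. The order $n_0$ in Theorem~\ref{t:main} may be large, and identification near the threshold may be weak in finite samples. The rank condition, which uses only first derivatives, is the more natural starting point for estimation.

The results concern responses to prices, with other characteristics held fixed. They do not identify the effects of changing endogenous characteristics. Finally, valid instruments remain useful even where they are not needed, since they allow symmetry to be tested.

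\section{Conclusion}\label{s:conc}

Micro data were known to remove the need for instruments for quantities. Combined with utility maximization, they generically remove the need for instruments for prices as well, along with the index restriction and the limit of one shock per product. This happens exactly when there are at least two consumer groups and fewer than $G(J-1)$ demand shocks. In the standard model with additive qualities and linear prices, the whole problem of price endogeneity reduces to one number per market, and one instrument resolves it.

\appendix
\section{Proof of Proposition \ref{p:logit}}

Fix $(p,\theta)\in\bar U$, and let $v$ belong to $\mathcal V(p,\theta)$ when all values of $z$ are used as groups. Write $v^\xi$ and $v^\eta$ for its two blocks. Let $\Lambda(y)=\log(1+\sum_je^{y_j})$, and let $\mu$ be the distribution of $\xi+x\beta-\alpha p$. A group with $\gamma(z)=\gamma$ has demand $\int\nabla\Lambda(\gamma+y)\,\mu(dy)$.

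For $b\in\R^J$, let $\mu_b$ be the derivative of $\mu$ as $\theta$ moves in the direction $vb$. It is a finite signed measure plus a first derivative of $\mu$. Its Fourier transform is $e^{i\omega\cdot\xi}N_b(\omega)$, where
\[
N_b(\omega)=i(\omega\cdot v^\xi b)\,\chi(\omega)+\chi_b(\omega).
\]
Here $\chi$ is the characteristic function of $x\beta-\alpha p$, and $\chi_b$ is its derivative as $\eta$ moves in the direction $v^\eta b$. Both are continuous.

Symmetry says that for all $a,b\in\R^J$,
\[
\int\partial_a\Lambda(\gamma+y)\,\mu_b(dy)=\int\partial_b\Lambda(\gamma+y)\,\mu_a(dy)
\]
on an open set of $\gamma$. The derivatives of $\Lambda$ extend to bounded holomorphic functions on a tube around $\R^J$. Both sides are therefore analytic, and the identity holds for all $\gamma$. Apply the operator $\mathcal D$ of section~\ref{s:generic}. Up to sign, $\mathcal D\Lambda(y)$ equals $J!\,e^{\sum_jy_j}(1+\sum_je^{y_j})^{-J-1}$. This is a Schwartz function whose Fourier transform, $\Gamma(1-i\sum_j\omega_j)\prod_j\Gamma(1+i\omega_j)$, never vanishes. Taking Fourier transforms gives
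\begin{equation}\label{e:fourier}
(a\cdot\omega)N_b(\omega)=(b\cdot\omega)N_a(\omega)\qquad\text{for all }a,b,\omega .
\end{equation}

There are fewer than $J$ random coefficients, so some unit vector $e$ is orthogonal to $p$ and to the columns of $x$. The functions $\chi$ and $\chi_b$ are constant in the direction $e$. Put $\lambda=e\cdot v^\xi e$. For $b$ and $\omega$ orthogonal to $e$, evaluate (\ref{e:fourier}) with $a=e$ at the point $\omega+\tau e$:
\[
\tau\big[N_b(\omega)+i\tau(e\cdot v^\xi b)\chi(\omega)\big]=(b\cdot\omega)\big[N_e(\omega)+i\tau\lambda\chi(\omega)\big].
\]
Compare powers of $\tau$. The quadratic term gives $e\cdot v^\xi b=0$, since $\chi(0)=1$. The linear term gives $N_b(\omega)=i\lambda(b\cdot\omega)\chi(\omega)$. The constant term, with $b=\omega$ and continuity at zero, gives $N_e(\omega)=0$. Together these imply
\[
N_b(\omega)=i\lambda(b\cdot\omega)\chi(\omega)\qquad\text{for all }b,\omega\in\R^J .
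\]
This is the transform generated by $\lambda(I;0)$. So $v-\lambda(I;0)$ is annihilated by every group's $D_\theta\sigma_g$, and Assumption~\ref{a:state}(ii) gives $v=\lambda(I;0)$.

Since $\mathcal V$ is an intersection of subspaces of a finite-dimensional space, finitely many groups already give $\dim\mathcal V=1$ at $(p,\theta)$. The same groups work in a neighborhood, because the dimension of a kernel is upper semicontinuous and $(I;0)$ always belongs to $\mathcal V$. Cover $\bar U$ by finitely many such neighborhoods. The union of their groups with those in the hypothesis is the required finite set. \hfill$\square$

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Allen, R., and J. Rehbeck (2019): ``Identification with Additively Separable Heterogeneity,'' \emph{Econometrica}, 87, 1021--1054.
\item Berry, S., A. Gandhi, and P. Haile (2013): ``Connected Substitutes and Invertibility of Demand,'' \emph{Econometrica}, 81, 2087--2111.
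\item Berry, S., and P. Haile (2014): ``Identification in Differentiated Products Markets Using Market Level Data,'' \emph{Econometrica}, 82, 1749--1797.
\item Berry, S., and P. Haile (2024): ``Nonparametric Identification of Differentiated Products Demand Using Micro Data,'' \emph{Econometrica}, 92, 1135--1162. Earlier version: arXiv:2204.06637.
\item Berry, S., J. Levinsohn, and A. Pakes (1995): ``Automobile Prices in Market Equilibrium,'' \emph{Econometrica}, 63, 841--890.
\item Bochnak, J., M. Coste, and M.-F. Roy (1998): \emph{Real Algebraic Geometry}, Springer.
\item Borusyak, K., J. Chen, P. Hull, and L. Lei (2026): ``Nonparametric Identification of Demand without Exogenous Product Characteristics,'' arXiv:2512.23211.
\item Chen, J. (2025): ``Reinterpreting Demand Estimation,'' arXiv:2503.23524.
\item Chiappori, P.-A., and I. Ekeland (1999): ``Aggregation and Market Demand: An Exterior Differential Calculus Viewpoint,'' \emph{Econometrica}, 67, 1435--1457.
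\item Chiappori, P.-A., I. Ekeland, F. K\"ubler, and H. Polemarchakis (2004): ``Testable Implications of General Equilibrium Theory: A Differentiable Approach,'' \emph{Journal of Mathematical Economics}, 40, 105--119.
\item Daly, A., and S. Zachary (1978): ``Improved Multiple Choice Models,'' in \emph{Determinants of Travel Choice}, ed.\ D. Hensher and Q. Dalvi, Saxon House.
\item Fuertes-Pina, J. (2026): ``Nonparametric Identification and Estimation of Demand Price Elasticities under Endogeneity,'' arXiv:2612.32651.
\item Grigorian, R. (2026): ``Uniformly Consistent Semi-nonparametric Demand Estimation with Micro-Data,'' arXiv:2607.21323.
\item Gromov, M. (1986): \emph{Partial Differential Relations}, Springer.
\item Hunt, B., T. Sauer, and J. Yorke (1992): ``Prevalence: A Translation-Invariant `Almost Every' on Infinite-Dimensional Spaces,'' \emph{Bulletin of the American Mathematical Society}, 27, 217--238.
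\item Kelly, J. (1975): ``Linear Cross-Equation Constraints and the Identification Problem,'' \emph{Econometrica}, 43, 125--140.
\item MacKay, A., and N. Miller (2025): ``Estimating Models of Supply and Demand: Instruments and Covariance Restrictions,'' \emph{American Economic Journal: Microeconomics}, 17, 238--281.
\item McFadden, D. (1981): ``Econometric Models of Probabilistic Choice,'' in \emph{Structural Analysis of Discrete Data with Econometric Applications}, ed.\ C. Manski and D. McFadden, MIT Press.
\item Nevo, A. (2001): ``Measuring Market Power in the Ready-to-Eat Cereal Industry,'' \emph{Econometrica}, 69, 307--342.
\item Petrin, A. (2002): ``Quantifying the Benefits of New Products: The Case of the Minivan,'' \emph{Journal of Political Economy}, 110, 705--729.
\item Wegge, L. (1965): ``Identifiability Criteria for a System of Equations as a Whole,'' \emph{Australian Journal of Statistics}, 7, 67--77.
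\end{list}

\end{document}
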